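\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{^{\star}}
\newcommand{\nf}[1]{\left\|#1\right\|_\infty}

\begin{document}

\title{Density estimation in sup-norm for products of ridge functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
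We consider densities on $\R^d$ which are sums of a bounded number of products of ridge functions, with unknown and unrestricted directions. One estimator attains the minimax rate $(\log n/n)^{s/(2s+1)}$ in sup-norm on all these models, where $s$ is the smallest ratio of the smoothness of a factor to its number of indices. It adapts to every $s>0$. This gives the one-dimensional rate for independent component analysis in any dimension, and the $k$-dimensional rate for the $k$-index model. For the latter model we also prove Maillard's conjecture on his hun-estimator, with an oracle inequality whose leading constant is $8$. The main tool is an interpolation inequality without logarithmic loss, which holds because the number of products is bounded and fails otherwise.
\end{abstract}

\section{Introduction}

A structural assumption expresses a function of many variables through a few functions of fewer variables. One expects the rate of estimation to be that of the hardest component, even when the directions on which the components depend are unknown. For integrated losses, this can often be deduced from entropy bounds. Low-dimensional rates of this kind are known for Markov random fields \citep{BS,VTA} and for mixtures of product densities \citep{CKT}. Entropy bounds do not give such rates for the sup-norm, since two densities can be statistically indistinguishable and still differ substantially at one point.

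In Gaussian white noise, \citet{GL} obtained optimal sup-norm rates for \emph{sums} of ridge functions. Structured densities are usually \emph{products}, and less is known about them. \citet{Lepski} treated products over an unknown partition of the coordinates. Independent component analysis (ICA), where the coordinate system is itself unknown, was studied by \citet{ST04} under moment and high smoothness conditions. \citet{LR} obtained optimal pointwise rates for ICA when $d=2$, the marginals are symmetric, and the rotation belongs to a finite set of well separated rotations.

The closest work is that of \citet{M}. Adapting the $\ell$-estimators of \citet{Baraud}, he defined the \emph{hun-estimator} on an arbitrary model. His Theorem 3 shows that it attains the one-dimensional rate in the single-index model of known smoothness. He conjectured that it attains the $k$-dimensional rate in the $k$-index model of \citet{ST07}. He also pointed out that no optimal estimator in sup-norm was known for ICA.

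We determine the minimax rate in both models, as special cases of a result on sums of products of ridge functions (Theorem \ref{thm_main}). The estimator adapts to the smoothness, to the radius of the class and to the directions. No condition is placed on the angles between the directions, on the tails, or on the zeros of the density. For the multi-index model we also prove the conjecture in its original form (Theorem \ref{thm_mi}).

The difficulty is analytic. A product of ridge functions has dominating mixed smoothness, and approximation by hyperbolic crosses \citep{DTU} loses logarithmic factors in sup-norm. We remove them by showing that only boundedly many well separated regions of the frequency space can contribute at each level. If there were more, some matrix of small rank would be invertible.

One question is left open. In Theorem \ref{thm_main}, the distance from the true density to the model is multiplied by $\log\log n$. This does not affect the minimax rates, and the factor is absent from Theorem \ref{thm_mi}, but we do not know whether it can be removed in general.

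Section \ref{sec_setting} defines the models. Section \ref{sec_single} states the interpolation inequality and treats the multi-index model. The adaptive estimator and its rates are the subject of Section \ref{sec_adapt}. The longer proofs are in the Appendix.

\section{Setting and notation}\label{sec_setting}

We observe independent random vectors $X_1,\dots,X_n$ in $\R^d$, $n\ge2$, with bounded densities $p_1\et,\dots,p_n\et$ with respect to the Lebesgue measure $\mu$. The target is $p\et=\frac1n\sum_i p_i\et$. The corresponding distribution is $P\et$ and the empirical measure is $P_n$.

\subsection{Notation}

Let $\cC$ be the class of non-degenerate parallelepipeds with rational vertices. It is countable, and its VC dimension is bounded in terms of $d$. By continuity, the inequalities below which involve integrals of a bounded function over $C\in\cC$ extend to all parallelepipeds. As in \citet{M}, let
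\[ |F|_h=\sup_{C\in\cC}\frac{\left|\int_CF\,d\mu\right|}{\mu(C)+h},\qquad h>0. \]
For $h\in(0,1]$, let $\ell(h)=\log\log(e^e/h)\ge1$.

The H\"older norm $\|f\|_{\alpha,\infty}$ is the largest of the sup-norms of the derivatives of order at most $\lceil\alpha\rceil-1$ and of the H\"older semi-norms of order $\alpha+1-\lceil\alpha\rceil$ of the highest ones. The \emph{spectrum} of a bounded function is the support of its Fourier transform. We fix an even smooth function $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$.

\subsection{Models}

Fix integers $N,R\ge1$ and a number $\omega\in(0,1/d]$.

\begin{df}\label{def_ridge}
A function $g$ on $\R^d$ is a \emph{ridge factor of smoothness} $s>0$ if there are vectors $\ba_1,\dots,\ba_k$ of norm at most $1$ ($k\le d$), weights $\omega_1,\dots,\omega_k\ge\omega$ with $\sum_i\omega_i\le1$, and a decomposition $g=\sum_{m\ge0}g_m$ such that
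\[ \nf{g_m}\le2^{-sm},\qquad \mathrm{spectrum}(g_m)\subset\sum_{i=1}^k2^{\omega_im}[-\ba_i,\ba_i]. \]
The model $\cG(s,L)$ consists of the functions $\sum_{r=1}^Rc_rG_r$, where $\sum_r|c_r|\le L$ and each $G_r$ is a product of $N$ ridge factors of smoothness $s$.
\end{df}

The vectors and weights may change from one factor to another. The constant $1$ is a ridge factor, so fewer than $N$ factors are allowed. The models decrease as $s$ increases. Their elements are uniformly continuous and bounded by $L(1-2^{-s})^{-N}$.

\begin{rem}\label{rem_holder}
Let $f:\R^k\to\R$ have H\"older norm at most $1$, of order $\beta_i$, in its $i$-th variable. Put $1/s=\sum_i1/\beta_i$ and $\omega_i=s/\beta_i$, and assume that $\omega_i\ge\omega$. Then $f(\ba_1\cdot x,\dots,\ba_k\cdot x)$ is a bounded multiple of a ridge factor of smoothness $s$. Indeed, let $f^{[m]}$ be the image of $f$ by the Fourier multiplier $\prod_i\chi(2^{-\omega_im}\xi_i)$. Jackson's inequality in each variable bounds $\nf{f-f^{[m]}}$ by a constant times $2^{-sm}$, and one takes successive differences. In the isotropic case, $s=\beta/k$ and the condition on $\omega$ always holds.
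\end{rem}

\begin{ex}[Multi-index model]\label{ex_mi}
For $1\le k<d$, let $\cF_k(\alpha,L)$ be the set of functions
\[ x\mapsto f(Ax)\exp\left(\tfrac12|Ax|^2-\tfrac12|x|^2\right), \]
where $A$ is a $k\times d$ matrix with orthonormal rows, $f$ is integrable and $\|f\|_{\alpha,\infty}\le L$. Here $R=1$, $N=2$ and $s=\alpha/k$. The case $k=1$ is the single-index model of \citet{M}.
\end{ex}

\begin{ex}[ICA]\label{ex_ica}
Let $p(x)=|\det B|\prod_{j=1}^dp_j(b_j\cdot x)$, where $B$ is any invertible matrix with unit columns $b_j$ and the $p_j$ are densities with $\|p_j\|_{\beta_j,\infty}\le L_0$. Since $|\det B|\le1$, we have $p\in\cG(s,L)$ with $R=1$, $N=d$, $s=\min_j\beta_j$, and $L$ independent of $B$.
\end{ex}

\begin{ex}[Other factorizations]\label{ex_other}
Products of H\"older functions also describe independence structures, Markov random fields with smooth clique potentials, and the projection pursuit densities of \citet{FSS}, for which $N$ may exceed $d$. Mixtures of $R$ such densities are covered too, and each component may have its own directions.
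\end{ex}

\section{Bounds on a single model}\label{sec_single}

\subsection{An interpolation inequality}

The data control integrals over parallelepipeds. The following theorem converts this information into a bound in sup-norm.

\begin{thm}\label{thm_interp}
Let $0<s_0\le s_1$. There are $\kappa,c>0$, depending only on $d,N,R,\omega,s_0,s_1$, with the following property. Let $s\in[s_0,s_1]$ and $F=\sum_{r=1}^Rc_rG_r$, where $G_r$ is a product of $N$ ridge factors of smoothness $s_r\in[s,s+\kappa]$. Suppose that $h\in(0,1]$ and $\sigma,\eta\ge0$ satisfy
\begin{equation}\label{eq_H}
\left|\int_CF\,d\mu\right|\le\sigma\sqrt{h(\mu(C)+h)}+\eta\,\mu(C)\qquad\text{for all }C\in\cC.
\end{equation}
Then
\[ \nf F\le c\Bigl(\sigma+\ell(h)\,\eta+\sum_{r=1}^R|c_r|h^{s_r}\Bigr). \]
\end{thm}

In applications, $\sigma$ is the stochastic error and $\eta$ is the distance to the model. Allowing the $s_r$ to differ is what permits adaptation to $s$ and $L$ simultaneously.

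\begin{cor}\label{cor_interp}
There is $c=c(d,N,R,\omega,s)$ such that, for all $F\in\cG(s,L)$ and $h\in(0,1]$,
\[ \nf F\le c\,L^{\frac1{2s+1}}\|F\|_2^{\frac{2s}{2s+1}}\qquad\text{and}\qquad\nf F\le c\left(\ell(h)|F|_h+Lh^s\right). \]
\end{cor}

\begin{proof}
The first bound is trivial if $\|F\|_2>L$ or $F=0$. Otherwise take $\eta=0$, $\sigma=\|F\|_2/\sqrt h$ and $h=(\|F\|_2/L)^{2/(2s+1)}$. For the second bound, take $\sigma=\eta=|F|_h$.
\end{proof}

The first exponent is that of the Gagliardo--Nirenberg inequality for $s$-smooth functions of one variable.

\begin{rem}
The constant must depend on $R$. Let $\psi$ be a Schwartz function whose Fourier transform is non-negative, even and supported in $\{\frac12<|\xi|<1\}$, with $\psi(0)=1$. For $m>K$ and independent random signs $\epsilon_i$, let
\[ F(x)=\E\Bigl[\sum_{i=1}^K\epsilon_i2^{-si}\psi(2^ix_1)\times\sum_{i=1}^K\epsilon_i2^{-s(m-i)}\psi(2^{m-i}x_2)\Bigr]. \]
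Then $F\in\cG(s,1)$ with $d=N=2$ and $R=2^K$. Moreover $F(0)=K2^{-sm}$ and $\|F\|_2^2=K2^{-(2s+1)m}\|\psi\|_2^4$. The constant in the first bound of Corollary \ref{cor_interp} is thus at least of order $K^{(s+1)/(2s+1)}$. So the inequality fails on the convex hull of the model, and mixed smoothness alone cannot yield it.
\end{rem}

\subsection{The hun-estimator in multi-index models}

Let $m$ be a countable set of bounded integrable functions. Let $\hat p_m^{(h)}\in m$ be the hun-estimator associated with $\cC$ and $h$, with tolerance $\delta$ and optimization error $\eps(h,C_h)\le1/97$. We use only one of its properties. By Theorem 1 of \citet{M}, for every $x>0$, with probability at least $1-2e^{-x}$, all $\bar p\in m$ satisfy
\begin{equation}\label{eq_hun}
\tfrac{96}{97}\bigl|\bar p-\hat p_m^{(h)}\bigr|_h\le2|p\et-\bar p|_h+\delta+\max\left(58\sqrt{\frac{|p\et|_h(\Gamma+x)}{hn}},\,40\frac{\Gamma+x}{hn}\right).
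\end{equation}
Here $\Gamma$ is an explicit quantity, at most $\log n$ times a constant depending on $d$.

Together with Corollary \ref{cor_interp}, applied with $2R$ products, this shows that the hun-estimator attains the rate $(\log n/n)^{s/(2s+1)}$ on the densities of $\cG(s,L)$ up to a factor $\log\log n$. In the multi-index model, a direct argument removes this factor.

\begin{lem}\label{lem_mi}
There is $c=c(d,\alpha)$ such that, for all $p,q\in\cF_k(\alpha,L)$ and $h>0$,
\[ \nf{p-q}\le3.2\,|p-q|_h+cLh^{\alpha/k}. \]
\end{lem}

The elements of $\cF_k(\alpha,L)$ are continuous and vanish at infinity, so this class is separable in sup-norm.

\begin{thm}\label{thm_mi}
Let $1\le k<d$ and $\alpha,L>0$. Let $m$ be a countable dense subset of $\cF_k(\alpha,L)$ and let $h=\left(\frac{\log n}{Ln}\right)^{k/(2\alpha+k)}$. For some $c=c(d,\alpha)$,
\begin{align*}
\E\nf{\hat p_m^{(h)}-p\et}&\le8\inf_{\bar p\in\cF_k(\alpha,L)}\nf{\bar p-p\et}+4\delta\\
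&\quad+cL^{\frac{\alpha+k}{2\alpha+k}}\left(\frac{\log n}n\right)^{\frac\alpha{2\alpha+k}}+cL^{\frac k{2\alpha+k}}\left(\frac{\log n}n\right)^{\frac{2\alpha}{2\alpha+k}}.
\end{align*}
\end{thm}

\begin{proof}
Let $\bar p\in m$ and $\eta=\nf{\bar p-p\et}$. Then $|p\et-\bar p|_h\le\eta$ and $|p\et|_h\le L+\eta$. Integrate \eqref{eq_hun} in $x$ and apply Lemma \ref{lem_mi}. Since $1+6.4\times\frac{97}{96}<7.5$, the risk is at most
\[ 7.5\,\eta+4\delta+c'\left(\sqrt{\frac{(L+\eta)\log n}{hn}}+\frac{\log n}{hn}+Lh^{\alpha/k}\right). \]
It remains to use $c'\sqrt{\eta y}\le\eta/2+c'^2y/2$ with $y=\log n/(hn)$, and to substitute the value of $h$.
\end{proof}

This proves the conjecture made in Section 4.3 of \citet{M}. For $k=1$, the remainder terms are those of his Theorem 3, where the leading constant is $100$.

\section{Model selection and adaptivity}\label{sec_adapt}

\subsection{General approach}

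Condition \eqref{eq_H} requires large sets to be fitted more accurately than small ones, so we use a different tolerance for each set. The construction is a minimum distance method \citep{DL}. As in \citet{DK}, it looks for the simplest function compatible with the data.

Proposition 2 of \citet{M} states that, with probability at least $1-2e^{-x}$, all $C\in\cC$ satisfy
\[ |P_n(C)-P\et(C)|\le\max\left(29\sqrt{P\et(C)\frac{\Gamma+x}n},\,20\frac{\Gamma+x}n\right). \]
Take $x=2\log n$. There is then an explicit $c_d\ge1$ such that, with $u=c_d\log n/n$, the event
\[ \Omega=\left\{\forall C\in\cC:\ |P_n(C)-P\et(C)|\le\sqrt{uP\et(C)}+u\right\} \]
has probability at least $1-2n^{-2}$.

\begin{df}
Let $z(C)=\sqrt{uP_n(C)}+3u$ and
\[ \hat\sigma(h)=\sup_{C\in\cC}\frac{z(C)}{\sqrt{h(\mu(C)+h)}},\qquad\hat\eta(q)=\sup_{C\in\cC}\frac{\left(\left|\int_Cq\,d\mu-P_n(C)\right|-z(C)\right)_+}{\mu(C)}. \]
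Let $(\hat q,\hat s,\hat L,\hat h)$ minimize, to within $1/n$, the criterion
\begin{equation}\label{eq_crit}
\ell(1/n)\,\hat\eta(q)+Lh^s+\hat\sigma(h)
\end{equation}
over $s>0$, $1\le L\le\log n$, $1/n\le h\le1$ and integrable $q\in\cG(s,L)$. The estimator is $\hat p=\min(\hat q_+,n)$. If the criterion is infinite or its domain is empty, set $\hat p=0$.
\end{df}

The domain is separable and the criterion is continuous, so a measurable choice exists. The estimator depends only on the data and on $d,N,R,\omega$. We make no claim about the cost of computing it.

\begin{thm}\label{thm_main}
For all $s,\gamma>0$ there are $c$ and $n_0$, depending only on $d,N,R,\omega,s,\gamma$, such that the following holds. Let $n\ge n_0$ and $1\le L\le\log n$, and let $q\in\cG(s,L)$ be integrable with $\nf{q-p\et}\le n^{-\gamma}$. Then
\begin{align*}
\E\nf{\hat p-p\et}&\le c\,(\log\log n)\nf{q-p\et}\\
&\quad+cL^{\frac1{2s+1}}\left(\frac{\nf q\log n}n\right)^{\frac s{2s+1}}+cL^{\frac1{s+1}}\left(\frac{\log n}n\right)^{\frac s{s+1}}.
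\end{align*}
\end{thm}

The last two terms have the same form as the bound in Theorem 6 of \citet{M}, which concerns a single anisotropic factor with known axes.

\subsection{Rates under structural assumptions}

Taking $q=p\et$ and using Remark \ref{rem_holder} gives the following rates.

\begin{cor}\label{cor_rates}
For all $s,L>0$,
\[ \limsup_{n\to\infty}\left(\frac n{\log n}\right)^{\frac s{2s+1}}\sup_{p\et\in\cG(s,L)}\E\nf{\hat p-p\et}<\infty. \]
In particular, if $N\ge\max(d,2)$, the same estimator attains
\begin{itemize}
\item the rate $(\log n/n)^{\alpha/(2\alpha+k)}$ in Example \ref{ex_mi}, for all $k$ and $\alpha>0$;
\item the rate $(\log n/n)^{\beta/(2\beta+1)}$, $\beta=\min_j\beta_j>0$, in Example \ref{ex_ica}, uniformly in $B$;
\item the rate $\max_j(\log n/n)^{\beta_j/(2\beta_j+k_j)}$ in Example \ref{ex_other}, if there are at most $R$ components with at most $N$ factors each, and factor $j$ has $k_j$ indices and bounded H\"older norm of order $\beta_j$.
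\end{itemize}
\end{cor}

These rates are optimal. For i.i.d. samples, the minimax sup-norm risk over the densities $f$ in a H\"older ball of order $\beta$ on $\R^k$ is at least a constant times $(\log n/n)^{\beta/(2\beta+k)}$; see for instance \citet[Theorem 2]{Lepski}. Multiplying $f$ by a fixed Gaussian density of the other $d-k$ coordinates adds no information and multiplies the loss by a constant. The lower bound therefore applies to any model containing these products. This is the case for the models above, with $(\beta,k)$ the parameters of the hardest factor.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm_interp}}

In this proof, the constant $c$ and the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $d,N,R,\omega,s_0,s_1$. We assume that $s_0\le1$, we take $\kappa\le1$, and we set $\theta=\omega^2s_0/2$. The hypotheses are invariant under translation, so it suffices to bound $|F(0)|$.

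\subsubsection*{Decomposition of the frequency space}

Call \emph{generators} the canonical basis vectors and the vectors $\ba_i$ of all the ridge factors of $F$. Choose one unit normal for each linear hyperplane spanned by generators, and let $\cN$ be the set of these normals. It contains the canonical basis up to signs, and has at most $D=\binom{(RN+1)d}{d-1}$ elements.

Let $\varphi_0=\chi$ and $\varphi_i(t)=\chi(2^{-i}t)-\chi(2^{1-i}t)$ for $i\ge1$. Then $\sum_i\varphi_i=1$, and for $i\ge1$ the function $\varphi_i$ vanishes outside $\{2^{i-2}<|t|<2^i\}$. Its inverse Fourier transform $K_i$ satisfies
\begin{equation}\label{eq_K}
\int|K_i(t)|\,dt\lesssim1,\qquad\int|tK_i(t)|\,dt\lesssim2^{-i}.
\end{equation}
A \emph{level} is a vector $l\in\N^{\cN}$. Distances between levels are measured in the maximum norm, and $\wedge,\vee,\le$ are understood coordinatewise. For $X\subset\cN$, let
\[ \Delta_l^XF=\int F\Bigl(\sum_{\nu\in X}t_\nu\nu\Bigr)\prod_{\nu\in X}K_{l_\nu}(t_\nu)\,dt_\nu,\qquad\Delta_lF=\Delta_l^{\cN}F. \]
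Thus $\Delta_lF$ is the value at $0$ of the image of $F$ by the multiplier $\psi_l(\xi)=\prod_\nu\varphi_{l_\nu}(\nu\cdot\xi)$. These multipliers sum to $1$, and $\psi_l$ is supported in
\[ P_l=\{\xi:\ |\nu\cdot\xi|\le2^{l_\nu}\text{ for all }\nu\in\cN\}. \]
This polytope contains the unit ball. Let $V_l=\mu(P_l)$ and $v(l)=\log_2(hV_l)$.

We use the following fact: if $B\subset B'$ are symmetric convex bodies, then
\begin{equation}\label{eq_convex}
B'\subset d\,\frac{\mu(B')}{\mu(B)}\,B.
\end{equation}
To see this, let $\xi\in B'$ have norm $t$ in the norm with unit ball $B$. Take a linear form which equals $t$ at $\xi$ and is bounded by $1$ on $B$. By Brunn's theorem, its kernel cuts the largest of the parallel sections of $B$. The double cone over this section with apexes $\pm\xi$ lies in $B'$ and has volume at least $t\mu(B)/d$.

\begin{lem}\label{lem_v}
The function $v$ is non-decreasing and $d$-Lipschitz. Moreover:
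\begin{enumerate}
\item[(i)] $v(l\wedge l')+v(l\vee l')\ge v(l)+v(l')-2d$;
\item[(ii)] if $\psi_l\not\equiv0$ and $l'\le l$, then $v(l')\le v(l)-\nf{l-l'}+c$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is clear. Part (i) is an inequality of Rogers--Shephard type. The convolution of the indicators of $P_l$ and $P_{l'}$ has integral $V_lV_{l'}$. It is supported in $2P_{l\vee l'}$, and it is bounded by $\mu(2P_{l\wedge l'})$, because $P_l\cap(\xi-P_{l'})$ lies in a translate of $2(P_l\cap P_{l'})$.

For (ii), suppose that $l_\nu-l'_\nu=\nf{l-l'}\ge1$. Any $\xi$ with $\psi_l(\xi)\neq0$ lies in $P_l$ and satisfies $|\nu\cdot\xi|\ge2^{l_\nu-2}$. Apply \eqref{eq_convex} to $P_{l'}\subset P_l$.
\end{proof}

\subsubsection*{Low frequencies}

\begin{lem}\label{lem_low}
Let $Q\subset\N^\cN$ be a product of intervals on which $v\le v_0\le0$. Then
\[ \Bigl|\sum_{l\in Q}\Delta_lF\Bigr|\lesssim\sigma2^{v_0/2}+\eta. \]
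\end{lem}

\begin{proof}
By telescoping, $\sum_{l\in Q}\psi_l$ is a signed sum of at most $2^D$ multipliers $\chi_l(\xi)=\prod_\nu\chi(2^{-l_\nu}\nu\cdot\xi)$ with $v(l)\le v_0$. Fix one of them.

By John's theorem, there is a matrix $U$ with $UB\subset P_l\subset\sqrt d\,UB$, where $B$ is the unit ball. Then $|U^T\nu|\le2^{l_\nu}$ for all $\nu$. So $\chi_l(U\cdot)$ is supported in $\sqrt d\,B$, and its derivatives of each order are uniformly bounded. The kernel of $\chi_l$ is therefore $|\det U|\,\mathcal K(U^Tx)$, where $\mathcal K$ belongs to a fixed bounded subset of the Schwartz space and $|\det U|\lesssim V_l$.

Let $[0,y]$ be the axis-parallel box with opposite vertices $0$ and $y$. Integrating from infinity in each orthant gives, almost everywhere,
\[ \mathcal K=\int\prod_i(-\mathrm{sign}\,y_i)\ \partial_1\cdots\partial_d\mathcal K(y)\,\mathbf 1_{[0,y]}\,dy. \]
The parallelepiped $C_y=(U^T)^{-1}[0,y]$ has volume $|y_1\cdots y_d|/|\det U|$. Since $hV_l\le1$, \eqref{eq_H} yields
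\[ |\det U|\,\Bigl|\int_{C_y}F\,d\mu\Bigr|\lesssim\left(\sigma\sqrt{hV_l}+\eta\right)(1+|y_1\cdots y_d|). \]
Integrating in $y$ concludes the proof.
\end{proof}

\subsubsection*{A single product}

For a ridge factor $g$ of $F$, with vectors $\ba_i$ and weights $\omega_i$, and for $X\subset\cN$, let
\[ w_g^X(l)=\min_{i,\ \nu\in X}\frac{l_\nu-\log_2|\ba_i\cdot\nu|}{\omega_i}\in[0,\infty]. \]
This is the index $m$ beyond which $g_m$ can oscillate on the set where the kernel of $\Delta_l^X$ is concentrated. Equivalently, it is the largest $w$ such that
\begin{equation}\label{eq_w}
2^{\omega_im}|\ba_i\cdot\nu|\le2^{l_\nu}2^{\omega_i(m-w)}\qquad\text{for all }i,\ m\text{ and }\nu\in X.
\end{equation}

The next lemma says that the variables separate when each factor responds to only one of two groups of normals.

\begin{lem}\label{lem_prod}
Let $G=g_1\cdots g_N$ be one of the products $G_r$, and let $s'=s_r$. Let $\cN=X\cup Y$ be a partition and let $J\subset\{1,\dots,N\}$. Define
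\[ \widetilde\Delta_lG=\Delta_l^X\Bigl(\prod_{j\in J}g_j\Bigr)\times\Delta_l^Y\Bigl(\prod_{j\notin J}g_j\Bigr). \]
Then $G(0)=\sum_l\Delta_lG$, with absolute convergence, and for every level $l$,
\[ |\Delta_lG|+|\widetilde\Delta_lG|\lesssim V_l^{-s'}. \]
Let $t\ge0$. If $w_{g_j}^Y(l)\ge w_{g_j}^X(l)+t$ for $j\in J$ and $w_{g_j}^X(l)\ge w_{g_j}^Y(l)+t$ for $j\notin J$, then
\[ |\Delta_lG-\widetilde\Delta_lG|\lesssim2^{-\theta t}V_l^{-s'}. \]
\end{lem}

\begin{proof}
For $m\in\N^N$, let $|m|=\sum_jm_j$ and $G_m=\prod_jg_{j,m_j}$. Then $G=\sum_mG_m$ and $\nf{G_m}\le2^{-s'|m|}$. Define $\widetilde\Delta_lG_m$ in the same way as $\widetilde\Delta_lG$. The spectra of $G_m$ and of all its sub-products lie in the zonotope
\[ Z_m=[-1,1]^d+\sum_{j,i}2^{\omega_{ji}m_j}[-\ba_{ji},\ba_{ji}]. \]
The volume of a zonotope is the sum of the volumes of the parallelepipeds spanned by $d$ of its segments. Hence $\mu(Z_m)\lesssim2^{|m|}$. Its facets are parallel to hyperplanes spanned by generators, so
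\[ Z_m=\{\xi:\ |\nu\cdot\xi|\le H_m(\nu)\text{ for all }\nu\in\cN\},\quad H_m(\nu)=\|\nu\|_1+\sum_{j,i}2^{\omega_{ji}m_j}|\ba_{ji}\cdot\nu|. \]

Say that $m$ \emph{reaches} $l$ if $H_m(\nu)\ge2^{l_\nu-2}$ for all $\nu$. If it does not, one of the multipliers $\varphi_{l_\nu}(\nu\cdot\xi)$ vanishes near $Z_m$, and so $\Delta_lG_m=\widetilde\Delta_lG_m=0$. Each $m$ reaches $O((1+|m|)^D)$ levels, which proves the first claim.

Now fix $l$, let $m$ reach $l$, and put $e=|m|-\log_2V_l$ and $w_j=w^\cN_{g_j}(l)$. We have $P_l\subset4Z_m$, so $e\ge-c$. By \eqref{eq_convex}, $Z_m\subset c2^eP_l$. Applying this to the vectors $2^{\omega_{ji}m_j}\ba_{ji}$ gives
\begin{equation}\label{eq_mj}
m_j\le w_j+(e+c)/\omega.
\end{equation}
Suppose next that $m_j\le w_j-\omega^{-1}\log_2(8d)$. By \eqref{eq_w}, factor $j$ contributes at most $2^{l_\nu-3}$ to each $H_m(\nu)$. If $m'$ is obtained by replacing $m_j$ by $0$, it follows that $P_l\subset8Z_{m'}$. Then $V_l\lesssim2^{|m|-m_j}$, that is, $m_j\le e+c$.

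So, among the $m$ which reach $l$ with $e\le E$ ($E\ge0$), each coordinate is confined to two intervals of length $O(1+E)$. There are $O((1+E)^N)$ such $m$, and therefore
\begin{equation}\label{eq_sum}
\sum_{m\text{ reaches }l}2^{-s'|m|}\,2^{s_0e/2}\lesssim V_l^{-s'}.
\end{equation}
By \eqref{eq_K}, both $|\Delta_lG_m|$ and $|\widetilde\Delta_lG_m|$ are $O(2^{-s'|m|})$. This gives the second claim.

For the last claim, write $x=\sum_{\nu\in X}t_\nu\nu$ and $y=\sum_{\nu\in Y}t_\nu\nu$. The quantity $\widetilde\Delta_lG_m$ is obtained from $\Delta_lG_m$ by replacing $g_{j,m_j}(x+y)$ by $g_{j,m_j}(x)$ for $j\in J$, and by $g_{j,m_j}(y)$ for $j\notin J$. For $j\in J$, Bernstein's inequality gives
\[ |g_{j,m_j}(x+y)-g_{j,m_j}(x)|\le2^{-s'm_j}\sum_i2^{\omega_{ji}m_j}|\ba_{ji}\cdot y|. \]
Here $w^Y_{g_j}(l)\ge w_j+t$. By \eqref{eq_K}, \eqref{eq_w} and \eqref{eq_mj}, the integral of the last sum against the absolute value of the kernel is $O(2^{e/\omega-\omega t})$. The case $j\notin J$ is symmetric. Since $\min(1,z)\le z^{\omega s_0/2}$, we get
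\[ |\Delta_lG_m-\widetilde\Delta_lG_m|\lesssim2^{-s'|m|}\min\left(1,2^{e/\omega-\omega t}\right)\le2^{-s'|m|}\,2^{s_0e/2}\,2^{-\theta t}. \]
Conclude with \eqref{eq_sum}.
\end{proof}

\subsubsection*{Few levels contribute}

By homogeneity, assume from now on that $\sigma+\eta+\sum_r|c_r|h^{s_r}=1$. Let $\Phi(v)=\max(2^{-sv},2^{-(s+\kappa)v})$. Then $\sum_r|c_r|V_l^{-s_r}\le\Phi(v(l))$. Lemmas \ref{lem_low} and \ref{lem_prod} give
\begin{equation}\label{eq_two}
|\Delta_lF|\lesssim\Phi(v(l))\ \text{ for all }l,\qquad|\Delta_lF|\lesssim1\ \text{ if }v(l)\le0.
\end{equation}
For $t\ge1$, let
\[ \cS_t=\{l:\ |v(l)|\le t,\ |\Delta_lF|\ge2^{-t}\}. \]
Note that $\psi_l\not\equiv0$ for $l\in\cS_t$.

\begin{prop}\label{prop_count}
If $\kappa$ is small enough, there are constants $C_1,C_2$ such that, for every $t\ge1$, the set $\cS_t$ does not contain $C_2$ points at mutual distances at least $C_1t$. Consequently, $\cS_t$ is covered by $C_2$ cubes of side $2C_1t$.
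\end{prop}

\begin{proof}
Set
\[ \zeta=\frac\theta{8s_1},\qquad\rho=\frac{\zeta\omega}{2d},\qquad\gamma_i=\frac{\rho^i}{2d}\quad(0\le i\le D),\qquad\kappa=\frac{\theta\gamma_D}{8d}, \]
and $K=(D+1)2^D(RN+1)(R+1)$. The integer $\Lambda$ and the constant $C_1$ will be taken large, and $C_2=2(2\Lambda)^{DK}$. Implied constants do not depend on $\Lambda$ or $C_1$. Suppose that $\cS^K\subset\cS_t$ consists of $C_2$ points at mutual distances at least $C_1t$.

\emph{Step 1: a lacunary sequence.} Define $\cS^{K}\supset\dots\supset\cS^0$ as follows. If $\cS^a$ has diameter $\varrho_a$, enclose it in a cube of side $\varrho_a$, cut this cube into at most $(2\Lambda)^D$ cubes of side $\varrho_a/(2\Lambda)$, and let $\cS^{a-1}$ be the part of $\cS^a$ in the most populated one. Every $\cS^a$ has at least two points. Choose $l^0\in\cS^0$, and for $1\le a\le K$ choose $l^a\in\cS^a$ with $T_a:=\nf{l^a-l^0}\ge\varrho_a/2$. Then
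\[ T_a\ge C_1t,\qquad T_{a+1}\ge\Lambda T_a. \]

\emph{Step 2: splitting the normals.} Some coordinate of $l^a-l^0$ is less than $-\gamma_0T_a$. Otherwise, $l^a\wedge l^0$ would be at distance $T_a$ from $l^a$ and at distance at most $T_a/(2d)$ from $l^0$. Lemma \ref{lem_v} would then give $v(l^a)\ge v(l^0)+T_a/2-c$, which is impossible for large $C_1$.

One of the $D+1$ disjoint intervals $[-\gamma_iT_a,-\rho\gamma_iT_a)$ contains no coordinate of $l^a-l^0$. By the pigeonhole principle, there are $\gamma\in\{\gamma_0,\dots,\gamma_D\}$ and a partition $\cN=X\cup Y$ with $Y\ne\emptyset$ such that, for $(RN+1)(R+1)$ indices $a$,
\begin{equation}\label{eq_split}
l^a_\nu-l^0_\nu\ge-\rho\gamma T_a\quad(\nu\in X),\qquad l^a_\nu-l^0_\nu<-\gamma T_a\quad(\nu\in Y).
\end{equation}

\emph{Step 3: splitting the factors.} For each of the $RN$ factors $g$, let $\omega(g)=w_g^Y(l^0)-w_g^X(l^0)\in[-\infty,\infty]$, with the convention $\infty-\infty=\infty$. Divide the indices of Step 2 into $RN+1$ consecutive runs of length $R+1$. With a run from $a$ to $a'$, associate the interval $(\gamma T_a/4,\,3T_{a'}/\omega)$. These intervals are disjoint for large $\Lambda$, so one of them contains no $\omega(g)$. Keep the corresponding run and relabel it $1,\dots,R+1$. Let $J_r$ be the set of factors of $G_r$ for which $\omega(g)\ge3T_{R+1}/\omega$. All the other factors satisfy $\omega(g)\le\gamma T_1/4$.

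Let $l^{ab}$ be the level equal to $l^a$ on $X$ and to $l^b$ on $Y$. For $1\le a\le b$, \eqref{eq_split} shows that, when $\omega(g)$ is finite,
\[ \omega(g)-2T_b/\omega\ \le\ w_g^Y(l^{ab})-w_g^X(l^{ab})\ \le\ \omega(g)-\gamma T_b+\rho\gamma T_b/\omega. \]
We have $\rho\le\omega/4$, and the finiteness of $w_g^X$ or $w_g^Y$ does not depend on the level. So the last hypothesis of Lemma \ref{lem_prod} holds at $l^{ab}$ with gap $\gamma T_b/2$.

Define two square matrices of size $R+1$, using the sets $J_r$ for the second:
\[ M_{ab}=\Delta_{l^{ab}}F,\qquad\widetilde M_{ab}=\sum_{r=1}^Rc_r\widetilde\Delta_{l^{ab}}G_r. \]
Each term of $\widetilde M_{ab}$ is a function of $a$ times a function of $b$. Hence $\det\widetilde M=0$. By Lemma \ref{lem_prod},
\begin{align}
|\widetilde M_{ab}|&\lesssim\Phi(v(l^{ab}))&&\text{for all }a,b,\label{eq_all}\\
|\widetilde M_{ab}-M_{ab}|&\lesssim2^{-\theta\gamma T_b/2}\,\Phi(v(l^{ab}))&&\text{for }a\le b.\label{eq_upper}
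\end{align}

\emph{Step 4: volumes.} Fix $b\ge2$. Let $\tau=-v(l^{0b})$ and $E=t+T_{b-1}$, so that $1\le E\le(C_1^{-1}+\Lambda^{-1})T_b$. The level $l^{0b}$ lies below $l^0$, at a distance between $\gamma T_b$ and $T_b$. By Lemma \ref{lem_v},
\begin{equation}\label{eq_tau}
\gamma T_b-O(E)\le\tau\le dT_b+O(E),\qquad v(l^{ab})=-\tau+O(E)\quad(a<b).
\end{equation}
Since $l^0\wedge l^b\le l^{0b}$, Lemma \ref{lem_v}(i) gives $v(l^0\vee l^b)\ge\tau-O(E)$. By \eqref{eq_split}, for $a<b$, each coordinate of $l^0\vee l^b$ exceeds that of $l^{ba}$ by at most $\rho\gamma T_b+T_a$. Hence
\begin{equation}\label{eq_join}
v(l^{ba})\ge\tau-\zeta\gamma T_b-O(E)\quad(a<b).
\end{equation}
In particular, $v(l^{ab})\le0\le v(l^{ba})$ for $a<b$ when $\Lambda$ and $C_1$ are large.

\emph{Step 5: the determinant.} Let $a,a'<b$. By \eqref{eq_two} and \eqref{eq_all}--\eqref{eq_join},
\[ |\widetilde M_{ab}|\le2^{O(E)}\left(1+2^{(s+\kappa)\tau-\theta\gamma T_b/2}\right),\qquad|\widetilde M_{ba'}|\le2^{O(E)-s\tau+s\zeta\gamma T_b}. \]
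We have $s\zeta\le\theta/8$, $\kappa d\le\theta\gamma/8$ and $\theta\le s$. Using \eqref{eq_tau} again,
\[ |\widetilde M_{ab}\widetilde M_{ba'}|\le2^{O(E)+s\zeta\gamma T_b}\left(2^{-s\gamma T_b}+2^{\kappa dT_b-\theta\gamma T_b/2}\right)\le2^{O(E)-\theta\gamma T_b/4}. \]
Also $|v(l^{aa'})|=O(E)$, so $|\widetilde M_{aa'}|\le2^{O(E)}$. Finally, every $l^{ii}=l^i$ belongs to $\cS_t$. By \eqref{eq_upper}, all diagonal entries satisfy $|\widetilde M_{ii}|\ge2^{-t-1}$ when $C_1$ is large.

Let $\pi$ be a permutation other than the identity, and let $b$ be the largest index that it moves. Then $\pi(b)<b$ and $\pi^{-1}(b)<b$, and all other moved indices and their images are less than $b$. For $\Lambda$ and $C_1$ large, it follows that
\[ \prod_i\frac{|\widetilde M_{i\pi(i)}|}{|\widetilde M_{ii}|}\le2^{O(E)-\theta\gamma T_b/4}\le2^{-\theta\gamma T_b/8}<\frac1{(R+1)!}. \]
So the diagonal term dominates the expansion of $\det\widetilde M$, which is therefore non-zero. This is a contradiction.

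The covering is obtained from a maximal $C_1t$-separated subset of $\cS_t$.
\end{proof}

\subsubsection*{End of the proof}

By Lemma \ref{lem_prod}, $F(0)=\sum_l\Delta_lF$, with absolute convergence. We group the levels by a Whitney decomposition.

Call a dyadic cube of $\N^\cN$ of side $2^i$ \emph{deep} if $v\le-2^i$ on it. Since $v\ge-\log_2(1/h)-c$, only $O(\ell(h))$ sides occur. The maximal deep cubes partition $\{v\le-1\}$. The parent of a maximal deep cube of side $2^i$ is not deep and $v$ is $d$-Lipschitz. So on such a cube,
\[ 2^i\le|v|\le t_i:=(d+1)2^{i+1}. \]
Call the cube \emph{heavy} if it contains a level with $|\Delta_lF|\ge2^{-2^i}$. This level belongs to $\cS_{t_i}$. By Proposition \ref{prop_count}, there are $O(1)$ heavy cubes of each side. By Lemma \ref{lem_low}, their total contribution to $F(0)$ is at most a constant times
\[ \sum_{0\le i\le c\ell(h)}\left(\sigma2^{-2^{i-1}}+\eta\right)\lesssim\sigma+\ell(h)\eta. \]

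Every remaining level satisfies $|\Delta_lF|\lesssim2^{-c'|v(l)|}$, with $c'=\min(s_0,1/(2d+2))$. This follows from the definition of heavy cubes if $v(l)\le-1$, and from \eqref{eq_two} otherwise. So for $j\ge1$, the remaining levels with $|\Delta_lF|\ge2^{-j}$ belong to $\cS_{cj}$. By Proposition \ref{prop_count}, there are $O(j^D)$ of them. The total contribution of the remaining levels is thus $O(\sum_jj^D2^{-j})=O(1)$.

We have shown that $|F(0)|\lesssim1+\ell(h)\eta$. In view of the normalization, this is the theorem.\qed

\subsection{Proof of Lemma \ref{lem_mi}}

Constants here depend only on $d$ and $\alpha$. Let $F=p-q$ and $M=\nf F$. The H\"older norm of $F$ of order $\alpha$ is $O(L)$. Smooth $F$ at a scale $\tau>0$ by a kernel with vanishing moments. This changes $F$ by $O(L\tau^\alpha)$ and gives a function with gradient $O(M/\tau)$. Hence
\begin{equation}\label{eq_osc}
|F(x+y)-F(x)|\lesssim M|y|/\tau+L\tau^\alpha.
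\end{equation}

Let $H$ and $H'$ be the kernels of the matrices associated with $p$ and $q$. The function $e^{|x|^2/2}p(x)$ is invariant under translations in $H$, and $e^{|x|^2/2}q(x)$ is invariant under translations in $H'$. Taking one difference along each subspace eliminates both functions. (This is a counterpart of the commutation argument of \citet{GL}.) So, for $y\in H$ and $y'\in H'$,
\begin{equation}\label{eq_par}
F(x)=W(y)F(x+y)+W(y')F(x+y')-W(y+y')F(x+y+y'),
\end{equation}
where $W(y)=\exp(x\cdot y+|y|^2/2)$.

Let $b,b'$ be the orthogonal projections of $x$ on $H,H'$, and let $\rho\in(0,1]$. Take $y=-b/2+z$ and $y'=-b'/2+z'$, where $z$ and $z'$ range over centred cubes $Q\subset H$ and $Q'\subset H'$ of diameter $\rho$. With $r^2=|b|^2+|b'|^2$,
\[ \log W(y+y')=w_0+O(\rho(1+r)),\qquad w_0=-\frac{r^2}2+\frac{|b+b'|^2}8\le-\frac{r^2}4. \]
Therefore $W(y+y')=e^{w_0}+O(\rho)$, uniformly in $x$. The same computation applies to $W(y)$ with $r=|b|$, and to $W(y')$ with $r=|b'|$. Thus each weight in \eqref{eq_par} is within $O(\rho)$ of a number in $[0,1]$ which does not depend on $z,z'$. Averaging over $z$ and $z'$ gives
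\[ M\le3S+O(\rho M), \]
where $S$ is the supremum of the absolute values of the means of $F$ over translates of $Q$ or $Q'$.

Thicken such a translate by an orthogonal $k$-dimensional cube of side $\rho\tau$. By \eqref{eq_osc}, the mean changes by $O(\rho M+L\tau^\alpha)$. Choose $\tau$, a multiple of $h^{1/k}$ depending on $\rho$, so that the resulting box has volume $h/\rho$. The mean of $F$ over this box is at most $(1+\rho)|F|_h$ in absolute value. Altogether,
\[ M\le3(1+\rho)|F|_h+O(\rho M+L\tau^\alpha). \]
The lemma follows by taking for $\rho$ a small constant.\qed

\subsection{Proof of Theorem \ref{thm_main}}

Constants here depend only on $d,N,R,\omega,s,\gamma$, and $n$ is large. Let $\eta=\nf{q-p\et}$, $b=\nf q\lesssim L$ and $\lambda=\ell(1/n)$. We first work on $\Omega$.

We have $|\sqrt{P_n(C)}-\sqrt{P\et(C)}|\le2\sqrt u$. This is trivial if the sum of the two roots is at most $\sqrt u$, and otherwise it follows by dividing the inequality defining $\Omega$ by this sum. Therefore
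\[ |P_n(C)-P\et(C)|\le z(C)\le\sqrt{uP\et(C)}+5u. \]
Consequently $\hat\eta(q)\le\eta$, and
\[ \hat\sigma(h)\le\sqrt{\frac{u(b+\eta)}h}+\frac{5u}h\le\sqrt{\frac{ub}h}+\eta+\frac{6u}h. \]

Let
\[ \bar h=\max\left\{(bu/L^2)^{\frac1{2s+1}},\ (u/L)^{\frac1{s+1}}\right\}. \]
Then $1/n\le\bar h\lesssim u^{1/(2s+1)}$. Moreover $\sqrt{ub/\bar h}$, $u/\bar h$ and $1/n$ are all at most $L\bar h^s$. So the criterion \eqref{eq_crit} is at most
\[ \Psi:=2\lambda\eta+9L\bar h^s \]
at both $(q,s,L,\bar h)$ and $(\hat q,\hat s,\hat L,\hat h)$. Up to a constant, $\Psi$ is bounded by the right-hand side in the theorem.

Let $s_0=\frac12\min(\gamma,\frac s{2s+1})$. For large $n$ we have $\Psi\le n^{-s_0}$. Since $\Psi\ge\hat L\hat h^{\hat s}\ge n^{-\hat s}$, it follows that $\hat s\ge s_0$. Hence $s'=\min(s,\hat s)$ lies in $[s_0,s]$. Let $\kappa$ be given by Theorem \ref{thm_interp} for this interval and $2R$ products.

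Let $F=\hat q-q$ and $h=\min(\bar h,\hat h)$. By the definition of $\hat\eta$,
\[ \left|\int_CF\,d\mu\right|\le2z(C)+\bigl(\hat\eta(q)+\hat\eta(\hat q)\bigr)\mu(C). \]
So \eqref{eq_H} holds with $2\hat\sigma(h)\le2\Psi$ in place of $\sigma$ and $2\Psi/\lambda$ in place of $\eta$. Also $\ell(h)\le\lambda$, and both $Lh^s$ and $\hat Lh^{\hat s}$ are at most $\Psi$. In particular $h^{s'}\le\Psi$.

If $|s-\hat s|\le\kappa$, Theorem \ref{thm_interp} applies as it stands. Otherwise, regard the smoother of $q$ and $\hat q$ as an element of $\cG(s'+\kappa,\log n)$. For large $n$, its contribution to the bound is
\[ (\log n)\,h^{s'+\kappa}\le(\log n)\,\bar h^\kappa\,\Psi\le\Psi. \]
In both cases $\nf F\lesssim\Psi$, and so $\nf{\hat q-p\et}\lesssim\Psi$ on $\Omega$.

For large $n$ we have $0\le p\et\le n$. The truncation therefore does not increase the error, and $\nf{\hat p-p\et}\le n$ always. The complement of $\Omega$ contributes at most $2/n\le\Psi$ to the risk.\qed

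\end{document}
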